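\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{\bf Local Betti numbers of random complex submanifolds\\ from the Lefschetz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be a positive Hermitian line bundle and $E$ be a Hermitian holomorphic vector bundle of rank $r<n$ over a compact complex manifold $M$ of dimension $n$, and let $U\subset M$ be a smoothly bounded open set. Gayet proved that the zero set in $U$ of a Gaussian holomorphic section of $E\otimes L^d$ has mean $(n-r)$-th Betti number equivalent to $\binom{n-1}{r-1}d^n\int_U c_1(L)^n$, all the other mean Betti numbers being $o(d^n)$. We give a short proof of this theorem, with error terms $O(d^{n-\frac12})$. The Mayer-Vietoris sequence and the classical Lefschetz theorem reduce it to a statement about the Euler characteristic, and the leading constant is read off from the case $U=M$. The complex Bargmann-Fock field is treated in the same way.
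\end{abstract}

\textsc{Mathematics subject classification 2020}: 32L05; 60G15; 53C65.

\tableofcontents

\section{Introduction}

This article gives a short proof of a theorem of Gayet~\cite{gayet}, which describes the homology of the part of a random complex submanifold that lies in a fixed open set.

\paragraph{The projective setting.}
Let $M$ be a compact complex manifold of dimension $n$, and $(L,h)$ be a Hermitian holomorphic line bundle over $M$ whose curvature form $\omega=c_1(L,h)$ is positive. If $h=e^{-\varphi}$ in a local holomorphic frame, then
\begin{equation}\label{omega}
\omega=\frac{i}{2\pi}\partial\bar\partial\varphi .
\end{equation}
Let $(E,h_E)$ be a Hermitian holomorphic vector bundle of rank $r$. The metrics $h$, $h_E$ and the volume form $\omega^n/n!$ define an $L^2$ product on $H^0(M,E\otimes L^d)$. Given an orthonormal basis $(S_j)_j$ of this space, we consider the random section
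\begin{equation}\label{measure}
s=\sum_j a_jS_j,
\end{equation}
where the real and imaginary parts of the $a_j$ are independent standard Gaussian variables, and we write $Z_s$ for its zero set.

Betti numbers are taken over any fixed field. An open set $U\subset M$ has \emph{smooth boundary} if it is the interior of a compact smooth submanifold with boundary of codimension $0$. The case $U=M$ is allowed. The following is the main theorem of~\cite{gayet} (Theorem 1.3 there), except that the error terms in~\cite{gayet} are $o(d^n)$.

\begin{theorem}\label{main}
Let $n\geq2$ and $1\leq r\leq n-1$, let $M$, $(L,h)$ and $(E,h_E)$ be as above, and let $U\subset M$ be an open set with smooth boundary. Then, as $d\to\infty$, the random section~(\ref{measure}) satisfies
\begin{align*}
\forall i\neq n-r,\quad \Ex\, b_i(Z_s\cap U)&=O(d^{n-\frac12}),\\
\Ex\, b_{n-r}(Z_s\cap U)&=\binom{n-1}{r-1}d^n\int_U\omega^n+O(d^{n-\frac12}).
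\end{align*}
\end{theorem}

\paragraph{The affine setting.}
Up to a positive factor which does not affect its zeros, the complex Bargmann-Fock field is the random entire function
\begin{equation}\label{bf}
z\in\C^n\mapsto\sum_{I\in\mathbb N^n}a_I\sqrt{\frac{\pi^{|I|}}{I!}}\,z^I,
\end{equation}
with coefficients as in~(\ref{measure}). A few more lines give the affine counterpart of Theorem~\ref{main}, see~\cite[Theorem 1.7]{gayet}, again with an error term.

\begin{theorem}\label{BF}
Let $1\leq r\leq n-1$, let the components of $F:\C^n\to\C^r$ be independent copies of~(\ref{bf}), and let $U\subset\C^n$ be a bounded open set with smooth boundary. Then, as $R\to\infty$,
\begin{align*}
\forall i\neq n-r,\quad \Ex\, b_i(Z_F\cap RU)&=O(R^{2n-1}),\\
\Ex\, b_{n-r}(Z_F\cap RU)&=n!\binom{n-1}{r-1}R^{2n}\,\vol(U)+O(R^{2n-1}).
\end{align*}
\end{theorem}

\paragraph{Related results.}
The only earlier proof of these asymptotics that we know is the one in~\cite{gayet}. In the line of work by Gayet and Welschinger~\cite{GW1,GW2}, it counts, index by index, the critical points of a Morse function restricted to $Z_s$. This takes a Kac-Rice formula for the intersection with a submanifold of a jet bundle, two coarea formulas over Grassmannians, the exact moments of two random determinants, and a separate study of the mixed real and complex incidence condition along $\partial U$. The proof below needs none of these steps. From~\cite{gayet} we keep the use of the Bergman kernel at the scale $d^{-\frac12}$, and the idea that $\partial U$ only contributes $O(d^{n-\frac12})$.

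Each of our tools has been used before in random geometry. Letendre~\cite{letendre} computed the mean Euler characteristic of closed real random submanifolds with the Gauss-Bonnet-Chern and Kac-Rice formulas. He also pointed out that a universal constant in such an asymptotic can be identified on a known case. Lin~\cite{lin} bounded the mean Betti numbers of real Gaussian zero sets with the Chern-Lashof inequality and the Kac-Rice formula, and we treat $Z_s\cap\partial U$ in this way. The Mayer-Vietoris sequence was used to cut random complexes into pieces in~\cite{YSA}. The universality of the rescaled zero sets goes back to Bleher, Shiffman and Zelditch~\cite{BSZ}, and the curvature of $Z_s$ was studied by Ancona and Gayet~\cite{AG}. What we add is the reduction of the local theorem to the classical global one, through Proposition~\ref{det}.

\paragraph{Ideas of the proof of Theorem~\ref{main}.}
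Cut $Z_s$ along $Y=Z_s\cap\partial U$. The Mayer-Vietoris sequence gives
$$b_i(Z_s\cap U)\leq b_i(Z_s)+b_i(Y).$$
For $i\neq n-r$, the first term is bounded by the Lefschetz theorem. The second one is controlled by the total curvature of $Y$, whose mean is $O(d^{n-\frac12})$ by scaling. This is the first assertion. It follows that $b_{n-r}(Z_s\cap U)$ is, up to sign and a small error, the Euler characteristic, hence the Gauss-Bonnet integral over $Z_s\cap U$. By scaling again, the mean of this integral is asymptotically a constant times $d^n\int_U\omega^n$. We do not have to compute the constant: it is the same for $U=M$, where the integral is a Chern number.

\paragraph{Structure of the article.}
Section~\ref{prel} compares the Betti numbers of $Z_s\cap U$ with two curvature integrals, for a fixed section $s$. Section~\ref{mean} estimates the means of these integrals. The two theorems are deduced in section~\ref{end}.

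\section{Deterministic preliminaries}\label{prel}

Set $m=n-r\geq1$. The degree $d$ is always assumed large, and $C,c$ denote positive constants which do not depend on $d$, on $s$, or on a point of $M$. Let $g$ be the K\"ahler metric of $\omega$. \emph{All lengths, volumes and curvatures in $M$ refer to the rescaled metric $g_d=d\cdot g$.} For a submanifold $X\subset M$, we write $\II_X$ for its second fundamental form in $M$, and $|\II_X|=\max_{|u|=1}|\II_X(u,u)|$. If $\mathcal R^M$ is the curvature tensor of $g_d$, then by scaling
\begin{equation}\label{scale}
|\mathcal R^M|\leq \frac Cd,\qquad |\II_{\partial U}|\leq C,\qquad \vol(\partial U)\leq Cd^{n-\frac12},\qquad \vol(U)=\frac{d^n}{n!}\int_U\omega^n .
\end{equation}
We call $s\in H^0(M,E\otimes L^d)$ \emph{regular} if both $s$ and $s_{|\partial U}$ vanish transversally. In this case we set
$$Z=Z_s,\qquad W=Z\cap\overline U,\qquad Y=Z\cap\partial U .$$
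Then $W$ is a compact oriented manifold of real dimension $2m$ with boundary $Y$, and it has the homotopy type of its interior $Z\cap U$.

\subsection{The global topology}

The next lemma is classical. Its first part is Sommese's version of the Lefschetz theorem, see~\cite[Theorem 7.1.1]{laz}. We recall how it follows from the Andreotti-Frankel theorem~\cite[Theorem 7.2]{milnor}: a closed complex submanifold of $\C^N$ of complex dimension $k$ has the homotopy type of a CW complex of dimension at most $k$.

\begin{lemma}\label{global}
For any regular $s$, we have $b_i(Z)\leq C$ for all $i\neq m$, and
$$\chi(Z)=(-1)^m\binom{n-1}{r-1}d^n\int_M\omega^n+O(d^{n-1}).$$
\end{lemma}

\begin{proof}
For large $d$ the bundle $V=E\otimes L^d$ is ample. Hence, in the bundle of lines of $V^*$, the set $\{(x,[\lambda]),\ \lambda(s(x))\neq0\}$ is the complement of an ample divisor, so it is an affine manifold of dimension $n+r-1$. It fibres over $M\setminus Z$ with fibre $\C^{r-1}$. Therefore $H_i(M,Z)\simeq H^{2n-i}(M\setminus Z)=0$ for $i\leq m$. With Poincar\'e duality on $Z$, this gives $b_{2m-i}(Z)=b_i(Z)=b_i(M)$ for $i<m$.

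The normal bundle of $Z$ is $V_{|Z}$ and its class is dual to $c_r(V)$, so that
$$\chi(Z)=\int_Zc_m(TZ)=\int_Mc_r(V)\,c(V)^{-1}c(TM).$$
The Chern roots of $V$ are those of $E$ shifted by $d\cdot[\omega]$. Thus $\chi(Z)$ is a polynomial in $d$ of degree at most $n$, and the coefficient of $d^n$ is $\int_M\omega^r(1+\omega)^{-r}=(-1)^m\binom{n-1}{r-1}\int_M\omega^n$.
\end{proof}

\subsection{Two curvature integrals}

We use two classical theorems of Riemannian geometry.

\begin{theorem}[Chern-Lashof \cite{CL}]\label{CL}
If $X$ is a compact submanifold of $\R^N$ of dimension $k\geq1$, without boundary and with second fundamental form $\II$, then $\sum_ib_i(X)\leq C_N\int_X|\II|^k$, where $C_N$ depends only on $N$.
\end{theorem}

\begin{theorem}[Gauss-Bonnet-Chern \cite{chern}]\label{GBC}
If $X$ is a compact oriented Riemannian manifold of dimension $2m$, then
$$\chi(X)=\int_Xe_X+\int_{\partial X}q .$$
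The \emph{Euler density} $e_X$ is a universal homogeneous polynomial of degree $m$ in the curvature tensor $\mathcal R^X$. The function $q$ is a universal linear combination of products of $k$ components of $\mathcal R^X$ and $2m-1-2k$ components of the second fundamental form of $\partial X$ in $X$, for $0\leq k<m$, all taken in an orthonormal frame of $T\partial X$.
\end{theorem}

The curvature of $Z$ is given by the Gauss equation
\begin{equation}\label{gauss}
(\mathcal R^Z-\mathcal R^M)(u,v,v',u')=\langle\II_Z(u,u'),\II_Z(v,v')\rangle-\langle\II_Z(u,v'),\II_Z(v,u')\rangle .
\end{equation}
For a regular section $s$, define
$$\cG_U(s)=\int_{Z\cap U}e_Z\qquad\text{and}\qquad\cT_U(s)=\int_Y(1+|\II_Y|)^{2m-1}.$$

\begin{lemma}\label{bord}
For any regular $s$, we have $\sum_ib_i(Y)+|\chi(W)-\cG_U(s)|\leq C\,\cT_U(s)$.
\end{lemma}

\begin{proof}
Fix a smooth embedding $\iota:M\to\R^N$. The map $\sqrt d\,\iota:(M,g_d)\to\R^N$ multiplies the lengths of tangent vectors by factors between $1/C$ and $C$, and its Hessian is bounded by $C$. So the image of $Y$ has second fundamental form at most $C(1+|\II_Y|)$, and its volume element is at most $C$ times that of $Y$. Theorem~\ref{CL} then bounds $\sum_ib_i(Y)$.

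On $TY$, the form $\II_Y$ is the orthogonal sum of $\II_Z$ and of the second fundamental form of $Y$ in $W$, so both are bounded there by $|\II_Y|$. By~(\ref{scale}) and~(\ref{gauss}), the restriction of $\mathcal R^Z$ to $TY$ is bounded by $C(1+|\II_Y|)^2$. Hence $|q|\leq C(1+|\II_Y|)^{2m-1}$ in Theorem~\ref{GBC} applied to $W$.
\end{proof}

\begin{proposition}\label{det}
For any regular $s$,
$$\sum_{i\neq m}b_i(Z\cap U)+\big|b_m(Z\cap U)-(-1)^m\cG_U(s)\big|\leq C\big(1+\cT_U(s)\big).$$
\end{proposition}

\begin{proof}
The Mayer-Vietoris sequence $H_i(Y)\to H_i(W)\oplus H_i(Z\setminus U)\to H_i(Z)$ is exact, so that
\begin{equation}\label{MV}
b_i(W)\leq b_i(Z)+b_i(Y).
\end{equation}
By Lemmas~\ref{global} and~\ref{bord}, we get $\sum_{i\neq m}b_i(W)\leq C(1+\cT_U(s))$. This sum also bounds $|b_m(W)-(-1)^m\chi(W)|$, and Lemma~\ref{bord} allows us to replace $\chi(W)$ by $\cG_U(s)$.
\end{proof}

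\section{The means of the two curvature integrals}\label{mean}

The integrands of $\cG_U$ and $\cT_U$ at a point depend only on the $2$-jet of $s$ at this point. We describe the law of this jet, bound the integrands in terms of it, and apply the Kac-Rice formula.

\subsection{The rescaled field}

We need the Bergman kernel only on the diagonal, where it is the section $P_d=\sum_jS_j\otimes S_j^*$ of $\mathrm{End}(E)$. The first term of the Tian-Catlin-Zelditch expansion reads as follows.

\begin{theorem}[{\cite[Theorem 4.1.1]{MM}}]\label{bergman}
For every $k$, $d^{-n}P_d=\id_E+O(1/d)$ in the $C^k$ norm on $M$ associated with the fixed metrics $g$ and $h_E$.
\end{theorem}

For $x\in M$, choose K\"ahler normal coordinates $z$ centred at $x$, and holomorphic frames of $L$ and $E$, in which the weight $\varphi$ of $h$ and the matrix $G$ of $h_E$ satisfy
$$\varphi(z)=\pi|z|^2+O(|z|^4),\qquad G(z)=\id+O(|z|).$$
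Since $M$ is compact, this can be done on a ball of fixed radius, with bounds on the derivatives of $\varphi$ and $G$ that are uniform in $x$. If $x\in\partial U$, we arrange by a unitary change of coordinates that the real hyperplane $T_x\partial U$ contains $\C^{n-1}\times\{0\}$. By~(\ref{omega}), in the coordinates $w=\sqrt d\,z$ the metric $g_d$ agrees with the Euclidean one to first order at $0$. Reading $s$ in the chosen frames, we set
$$f(w)=\frac1{\sqrt{2d^n}}\,s\Big(\frac w{\sqrt d}\Big)\in\C^r,\qquad\alpha=Df(0),\qquad\beta=D^2f(0).$$
Thus $\alpha$ is a complex linear map and $\beta$ is a symmetric complex bilinear map, from $\C^n$ to $\C^r$.

\begin{lemma}\label{jet}
For large $d$, the jet $(f(0),\alpha,\beta)$ has a density $\rho_{d,x}$. There is a Gaussian density $\rho$, depending only on $n$ and $r$, such that for every jet $\zeta$,
$$\rho_{d,x}(\zeta)\leq Ce^{-c|\zeta|^2}\qquad\text{and}\qquad|\rho_{d,x}(\zeta)-\rho(\zeta)|\leq Cd^{-\frac12}e^{-c|\zeta|^2}.$$
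\end{lemma}

\begin{proof}
By~(\ref{measure}) and Theorem~\ref{bergman}, in the $C^4$ norm on $\{|w|\leq1\}$,
$$\Ex\big[f(w)f(w)^*\big]=\big(e^{d\cdot\varphi}\,d^{-n}P_d\,G^{-1}\big)\Big(\frac w{\sqrt d}\Big)=e^{\pi|w|^2}\id+O(d^{-\frac12}).$$
Apply $\partial^I\bar\partial^J$ at $w=0$, with $|I|,|J|\leq2$. As $f$ is holomorphic, we obtain
$$\Ex\big[\partial^If(0)\,\partial^Jf(0)^*\big]=\delta_{IJ}\,\pi^{|I|}I!\ \id+O(d^{-\frac12}).$$
So the jet is a centred circular complex Gaussian vector whose covariance $Q$ is within $O(d^{-\frac12})$ of a fixed positive definite matrix $Q_0$. Its density is $\det(\pi Q)^{-1}e^{-\zeta^*Q^{-1}\zeta}$. For $Q$ near $Q_0$, this function and its derivative in $Q$ are bounded by $Ce^{-c|\zeta|^2}$.
\end{proof}

\subsection{The second fundamental forms}

For a complex $r\times k$ matrix $A$ with $k\geq r$, let $\sigma(A)=\min_{|\lambda|=1}|A^*\lambda|$ be its least singular value. If $A$ is onto, every $y\in\C^r$ has a preimage of length at most $|y|/\sigma(A)$. Let $\alpha'$ be the restriction of $\alpha$ to $\C^{n-1}\times\{0\}$, and
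$$\Lambda=\frac{|\alpha|+|\beta|}{\sigma(\alpha)}\geq1,\qquad\Lambda'=\frac{|\alpha|+|\beta|}{\sigma(\alpha')}\geq1 .$$

\begin{lemma}\label{second}
Let $s$ be regular. At any $x\in Z$, the form $\II_Z$ is determined by $(\alpha,\beta)$, and $|\II_Z|\leq C\Lambda$. At any $x\in Y$, we have $|\II_Y|\leq C\Lambda'$.
\end{lemma}

\begin{proof}
Let $X$ be $Z$ or $Y$, and $\gamma$ be a geodesic of $X$ starting at $x$ with unit velocity $u$. The Christoffel symbols of $g_d$ vanish at $w=0$, so $\gamma''(0)=\II_X(u,u)$. Differentiating $f\circ\gamma=0$ twice gives
$$\alpha\big(\II_X(u,u)\big)=-\beta(u,u).$$
The vector $\II_Z(u,u)$ is orthogonal to $T_xZ=\ker\alpha$, so it is the shortest preimage of $-\beta(u,u)$ under $\alpha$. This proves the first assertion.

For the second one, write $\II_Y(u,u)=\II_{\partial U}(u,u)+\xi$, where $\xi\in T_x\partial U$ is orthogonal to $T_xY=\ker\alpha\cap T_x\partial U$. By~(\ref{scale}), $|\alpha(\xi)|\leq C(|\alpha|+|\beta|)$. Now $\xi$ is the shortest preimage of $\alpha(\xi)$ in $T_x\partial U$, and this space contains $\C^{n-1}\times\{0\}$. Hence $|\xi|\leq|\alpha(\xi)|/\sigma(\alpha')\leq C\Lambda'$.
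\end{proof}

\begin{lemma}\label{finite}
For any $c>0$, we have $\displaystyle\int\big(\Lambda^{2m}+(\Lambda')^{2m-1}\big)\,|\alpha|^{2r}e^{-c(|\alpha|^2+|\beta|^2)}\,d\alpha\,d\beta<\infty$.
\end{lemma}

\begin{proof}
Let $A$ be an $r\times k$ matrix with independent standard complex Gaussian entries, $k\geq r$, and let $\delta_j$ be the distance from its $j$-th row to the span of the others. A unit vector of $\C^r$ has a coordinate of modulus at least $r^{-\frac12}$, so $\sigma(A)\geq r^{-\frac12}\min_j\delta_j$. Given the other rows, $\delta_j$ is the norm of a standard Gaussian vector of $\C^{k-r+1}$. Hence
$$\Ex\,\sigma(A)^{-p}<\infty\qquad\text{for }0\leq p<2(k-r+1).$$
This applies to $\alpha$ with $(k,p)=(n,2m)$, and to $\alpha'$ with $(k,p)=(n-1,2m-1)$. The powers of $|\alpha|$ and $|\beta|$ are absorbed by decreasing $c$.
\end{proof}

\subsection{The Kac-Rice formula}

For a linear map $A$ between Euclidean spaces, let $\Jac(A)=\sqrt{\det(AA^t)}$.

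\begin{theorem}[{\cite[Proposition 6.12 and Theorem 6.10]{AW}}]\label{KR}
Let $s$ be a smooth centred Gaussian section of a Euclidean vector bundle over a Riemannian manifold $S$, of rank less than $\dim S$. Assume that $s(x)$ has a density $p_x$ for every $x$. Then $s$ almost surely vanishes transversally, and for any continuous function $\phi\geq0$ on the space of $2$-jets at transverse zeros,
$$\Ex\int_{\{s=0\}}\phi=\int_S\Ex\big[\phi\ \Jac(\nabla s(x))\ \big|\ s(x)=0\big]\,p_x(0)\,d\vol(x).$$
\end{theorem}

In~\cite{AW} this is written in a chart and for bounded weights; a partition of unity and monotone convergence give the form above. By linearity, the formula holds for a real weight $\phi$ as soon as it gives a finite value for $|\phi|$. The product $\Jac(\nabla s(x))\,p_x(0)$ does not depend on the metric of the fibre, so we can compute it with $f$ in place of $s$.

By Lemma~\ref{jet}, the theorem applies on $M$ and on $\partial U$. Hence the section~(\ref{measure}) is almost surely regular, and for $S=U$ or $S=\partial U$,
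\begin{equation}\label{kr}
\Ex\int_{Z\cap S}\phi=\int_S\left(\int\phi\ \Jac(\alpha_{|T_xS})\,\rho_{d,x}(0,\alpha,\beta)\,d\alpha\,d\beta\right)d\vol(x).
\end{equation}
Note that $\Jac(\alpha_{|T_xS})\leq|\alpha|^{2r}$.

\begin{proposition}\label{proba}
There is a real number $\kappa$, depending only on $n$ and $r$, such that
$$\Ex\,\cT_U=O(d^{n-\frac12})\qquad\text{and}\qquad\Ex\,\cG_U=\kappa\,\frac{d^n}{n!}\int_U\omega^n+O(d^{n-\frac12}).$$
\end{proposition}

\begin{proof}
Take $S=\partial U$ and $\phi=(1+|\II_Y|)^{2m-1}$ in~(\ref{kr}). By Lemma~\ref{second}, $\phi\leq C(\Lambda')^{2m-1}$, so the inner integral is at most $C$ by Lemmas~\ref{jet} and~\ref{finite}. Thus $\Ex\,\cT_U\leq C\,\vol(\partial U)$, and~(\ref{scale}) gives the first estimate.

Now take $S=U$ and $\phi=e_Z$. Let $e_0$ be the value of the polynomial $e_Z$ when $\mathcal R^M$ is replaced by $0$ in~(\ref{gauss}). By Lemma~\ref{second}, $e_0$ is a function of $(\alpha,\beta)$ alone. Since the polynomial has degree $m$ and $|\mathcal R^M|\leq C/d$,
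$$|e_0|\leq C\Lambda^{2m}\qquad\text{and}\qquad|e_Z-e_0|\leq\frac Cd\,\Lambda^{2m}.$$
By Lemmas~\ref{jet} and~\ref{finite}, the right-hand side of~(\ref{kr}) is finite for $|e_Z|$. By the same lemmas, replacing $e_Z$ by $e_0$ and then $\rho_{d,x}$ by $\rho$ changes the inner integral by $O(d^{-\frac12})$, uniformly in $x$. After these replacements it equals
$$\kappa:=\int e_0(\alpha,\beta)\,\Jac(\alpha)\,\rho(0,\alpha,\beta)\,d\alpha\,d\beta .$$
Hence $\Ex\,\cG_U=(\kappa+O(d^{-\frac12}))\,\vol(U)$, and~(\ref{scale}) gives the second estimate.
\end{proof}

\section{Proof of the main theorems}\label{end}

\subsection{The projective case}

\begin{proof}[Proof of Theorem~\ref{main}]
First apply Proposition~\ref{proba} to the open set $M$. By Theorem~\ref{GBC}, $\cG_M(s)=\chi(Z_s)$ almost surely, so Lemma~\ref{global} forces
\begin{equation}\label{kappa}
\kappa=(-1)^m\,n!\binom{n-1}{r-1}.
\end{equation}
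For a general $U$, the Betti numbers of $Z_s\cap U$ are locally constant on the open set of regular sections, hence measurable. We take the mean in Proposition~\ref{det} and use Proposition~\ref{proba}. This gives $\Ex\,b_i(Z_s\cap U)=O(d^{n-\frac12})$ for $i\neq m$, and
\[
\Ex\,b_m(Z_s\cap U)=(-1)^m\,\Ex\,\cG_U+O(d^{n-\frac12})=\binom{n-1}{r-1}d^n\int_U\omega^n+O(d^{n-\frac12}).\qedhere
\]
\end{proof}

\begin{remark}
For $n=2$ and $r=1$, the value~(\ref{kappa}) is easy to check directly. If $u$ is a unit vector of $\ker\alpha$, then $e_0\,\Jac(\alpha)=-\frac1\pi|\beta(u,u)|^2$. Under $\rho$, the density of $f(0)$ at $0$ is $\frac1\pi$ and $\Ex|\beta(u,u)|^2=2\pi^2$, so that $\kappa=-2$.
\end{remark}

\subsection{The affine case}

\begin{proof}[Proof of Theorem~\ref{BF}]
Replace $(M,g_d)$ by the Euclidean space $\C^n$, $s$ by $F$, and $U$ by $RU$ with $R\geq1$. The second fundamental form of $\partial(RU)$ is bounded uniformly in $R$, so Lemmas~\ref{bord} and~\ref{second} still hold, with the identity as embedding. For $x\in\C^n$, a holomorphic change of frame turns $F$ into
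$$f(w)=\frac1{\sqrt2}\,e^{-\pi\langle w,x\rangle-\frac\pi2|x|^2}F(x+w),\qquad\text{with}\qquad\Ex\big[f(w)f(w)^*\big]=e^{\pi|w|^2}\id .$$
So in any unitary coordinates the $2$-jet of $f$ at $0$ has density exactly $\rho$. The proof of Proposition~\ref{proba} gives $\Ex\,\cT_{RU}=O(R^{2n-1})$ and $\Ex\,\cG_{RU}=\kappa R^{2n}\vol(U)$, where $\kappa$ is given by~(\ref{kappa}).

It remains to check Proposition~\ref{det} in this setting. For $i>m$, the Andreotti-Frankel theorem gives $b_i(Z)=0$, so $b_i(W)\leq b_i(Y)$ by~(\ref{MV}). For $i<m$, Lefschetz duality and the exact sequence of the pair $(W,Y)$ give
$$b_i(W)=\dim H_{2m-i}(W,Y)\leq b_{2m-i}(W)+b_{2m-i-1}(Y)\leq b_{2m-i}(Y)+b_{2m-i-1}(Y).$$
Hence $\sum_{i\neq m}b_i(W)\leq C\,\cT_{RU}$ by Lemma~\ref{bord}. The inequality of Proposition~\ref{det} follows as before, and we take its mean.
\end{proof}

\end{document}
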